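\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}

\DeclareMathOperator{\cocat}{cocat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\fib}{fib}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\ul}{\underline}

\title{The cocategory of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Lusternik--Schnirelmann cocategory, in the sense of Ganea, of every sphere. Classical fibrations show that $S^2$ and the odd spheres have cocategory at most two. We prove that the remaining spheres have finite cocategory, and that its value is three. When $3$ is inverted the value drops to two. The upper bound comes from a tower that starts with the James construction and the fiber of the second James--Hopf invariant. We show that the fibration of the sphere over this second stage becomes trivial when pulled back to the sphere, so that its frame bundle can serve as a third and last stage.
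\end{abstract}

\maketitle

\section{Introduction}

Ganea introduced the cocategory of a space in 1960 as an Eckmann--Hilton dual of Lusternik--Schnirelmann category (\cite{G1}, \cite{G2}). It counts the principal fibrations needed to build the space from a point, with passage to a retract allowed at each step. The connected spaces of cocategory at most one are the $H$-spaces, and the cocategory of the classifying space of a discrete group is the nilpotency class of the group. In general, $\cocat Y$ bounds both the homotopy nilpotency class of $\Omega Y$ and the length of nonzero Whitehead products in $Y$. Other duals of category were later proposed by Hopkins \cite{Hop} and Hovey \cite{Hov}, and Ganea's invariant is often called inductive cocategory.

For spheres, these lower bounds are well understood. When $d\geq 4$ is even, the Whitehead product $[\iota,[\iota,\iota]]$ in $S^d$ is nonzero (\cite{NT}, \cite{Liu}), so $\cocat S^d\geq 3$. Snaith \cite{Sn} showed that the loop space of a sphere has homotopy nilpotency class at most three, and Theriault \cite{Th} identified this class with weak cocategory for simply connected spaces. These results concern the vanishing of commutators. They do not produce the fibrations that an upper bound for Ganea's invariant requires.

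Such fibrations are available in some cases. James's fibration $S^m\to\Omega S^{m+1}\to\Omega S^{2m+1}$ gives $\cocat S^m\leq 2$ for odd $m$, and the fibration $S^2\to \mathbb{CP}^\infty\to\mathbb{HP}^\infty$ does the same for $m=2$. For even $m$, James's sequence is a fibration after localization at $2$, but at no odd prime. Towers whose fibers are infinite loop spaces, such as the Postnikov and Goodwillie towers, cannot reach a sphere of dimension at least three in finitely many steps. This follows from work of Costoya, Scherer and Viruel \cite{CSV} together with Miller's theorem \cite{Mi}. To our knowledge, it has remained open whether $\cocat S^d$ is finite for any even $d\geq4$. We compute it.

\vskip .1in
\noindent{\bf Theorem \ref{t:all}.} {\it For $m\geq1$,
\[
\cocat S^m=\begin{cases}1&\text{if $m=1,3,7$,}\\ 2&\text{if $m=2$, or if $m$ is odd and $m\neq1,3,7$,}\\ 3&\text{if $m$ is even and $m\geq4$.}\end{cases}
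\]}
\vskip .1in

The new case is part of a result about localizations, which shows that the third fibration is needed only because of the prime $3$.

\vskip .1in
\noindent{\bf Theorem \ref{t:even}.} {\it Let $d\geq4$ be even and let $R$ be a subring of $\QQ$. The localized sphere $S^d_R$ has cocategory $2$ if $1/3\in R$, and cocategory $3$ otherwise.}
\vskip .1in

The proof starts from the following observation. Let $q:S^d\to B$ be a map with fiber $F$, and let $P\to B$ be its frame bundle, that is, the associated principal $\Aut(F)$-fibration. Evaluating a frame at the base point of $F$ gives a map $P\to S^d$. If the pullback of $q$ along itself is trivial, there is also a map in the other direction, and under a mild hypothesis $S^d$ is a retract of $P$. We obtain trivializations from a structure that we call a liftable translation (Definition \ref{d:translation}).

\vskip .1in
\noindent{\bf Theorem \ref{t:criterion}.} {\it Let $q:Y\to B$ be a based map of simply connected spaces such that every $g:Y\to Y$ with $qg\simeq q$ is an equivalence. If $q$ has a liftable translation, then $\cocat Y\leq\cocat B+1$.}
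\vskip .1in

We apply this when $B$ is the fiber of the second James--Hopf invariant $H$. Points of $S^d$ act on the James construction by multiplication, and the cross effect of $H$ measures their failure to preserve $H$. We kill this cross effect by replacing $S^d$ with a family of two-cell complexes parametrized by the James construction. Over $B$ a third cell can be added to the family. The lifting problem then has a single obstruction, which is a Whitehead product. A reflection of the sphere both fixes and negates this obstruction, and it has odd order, so it vanishes.

Section 2 collects the definitions and classical results that we use. In Section 3 we introduce translations and prove Theorem \ref{t:criterion}. Section 4 constructs the translations for even spheres, and Section 5 shows that the relevant Whitehead products vanish. In Section 6 we prove the main theorems and deduce the cocategory of the suspension of any finite connected complex.

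\section{Prerequisites}

This section has three parts. We first recall cocategory and its lower bounds, then fix notation for fibrewise constructions, and finally use the James construction to define the first two stages of our tower.

\subsection{The setting.}
All spaces have the homotopy type of CW complexes. Fibers, cofibers, pullbacks and pushouts are always taken in the homotopy sense. We use the normalized form of Ganea's definition.

\begin{defn}[\cite{G1}]
Let $Y$ be a based connected space. We set $\cocat Y=0$ if $Y$ is contractible. We say that $\cocat Y\leq k+1$ if $Y$ is a homotopy retract of the fiber of a based map $B\to C$ with $\cocat B\leq k$. No condition is placed on $C$.
\end{defn}

Our lower bounds rest on the following known facts.

\begin{lem}\label{l:lower}
\begin{enumerate}
\item If $\cocat Y\leq k$, then the iterated commutator map $(\Omega Y)^{k+1}\to\Omega Y$ is null, and all iterated Whitehead products with $k+1$ entries vanish in $Y$ \textup{(\cite[Theorem 2.12]{G1}, \cite[Theorem 4.6]{BG})}.
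\item Let $d$ be even and let $\iota$ generate $\pi_d(S^d)$. Then $[\iota,\iota]$ has infinite order. If $d\geq4$, then $[\iota,[\iota,\iota]]$ has order three \textup{(\cite{NT}, \cite[Theorem 1.2.2]{Liu})}.
\end{enumerate}
\end{lem}

For a subring $R\subseteq\QQ$ and a simply connected space $Y$, we write $Y_R$ for the localization of $Y$. It tensors homotopy groups with $R$ and preserves fiber sequences of simply connected spaces. Maps from $Y$ to an $R$-local space extend over $Y_R$, uniquely up to homotopy \cite{BK}.

\subsection{Families of spaces.}
A \emph{family} over $B$ is a fibration with base $B$, regarded as the collection of its fibers. A \emph{based family} is a family with a section. Based families can be pulled back and have fibrewise suspensions, cofibers and Puppe sequences \cite{MS}.

We write $|\cN|$ for the total space of a based family $\cN$, and $\Th(\cN)$ for the cofiber of its section $B\to|\cN|$. The constant family with fiber $K$ is denoted $\ul K$. The functor $\Th$ is left adjoint to $K\mapsto\ul K$, so it preserves cofiber sequences. Since $\Th(\ul K)=K\wedge B_+$, a map of based families $\ul K\to\ul L$ is the same thing as a based map $K\wedge B_+\to L$. In particular, when $B$ is based, a map $K\wedge B\to L$ determines a map $\ul K\to\ul L$.

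Families with fiber $F$ are classified by maps to $B\!\Aut(F)$, where $\Aut(F)$ is the monoid of self-equivalences of $F$ \cite{May}.

\subsection{The James construction.}
Let $Y$ be a based connected CW complex and let $J(Y)$ be the free topological monoid on $Y$ with the base point as unit. James \cite{J1} constructed an equivalence $J(Y)\simeq\Omega\Sigma Y$. Its adjoint is a map $S^1\wedge J(Y)\to S^1\wedge Y$. Using the $c$th factor of $S^n=S^1\wedge\dots\wedge S^1$, we obtain maps
\[
\ev_c:S^n\wedge J(Y)\longrightarrow S^n\wedge Y,\qquad 1\leq c\leq n.
\]
Restricted along the multiplication $Y^r\to J(Y)$, the map $\ev_c$ becomes the sum of the maps $1\wedge\pr_i$, formed in the $c$th coordinate.

James's splitting of $\Sigma J(Y)$ shows that $\bigvee_r\Sigma(Y^r)\to\Sigma J(Y)$ has a right homotopy inverse. We use this in the following form.

\begin{lem}\label{l:detect}
Let $n\geq1$. Two based maps with source $S^n\wedge J(Y)$ are homotopic if their restrictions to $S^n\wedge Y^r$ are homotopic for every $r$.
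\end{lem}

From now on, $d\geq4$ is even, and we put
\[
X=S^d,\qquad J=J(X),\qquad Z=J(X\wedge X).
\]
The second James--Hopf invariant $H:J\to Z$ is given by
\[
H(x_1\cdots x_r)=\prod_{i<j}x_i\wedge x_j,
\]
where we order the factors as $(1,2),\dots,(1,r),(2,3),\dots$. It sends $X$ to the base point and induces an isomorphism on $H_{2d}$. For $x\in X$ and $w\in J$ we have
\begin{equation}\label{e:cross}
H(xw)=\lambda(x,w)\,H(w),
\end{equation}
where $\lambda:X\wedge J\to Z$ is defined by
\[
\lambda(x,x_1\cdots x_r)=(x\wedge x_1)\cdots(x\wedge x_r).
\]
In the language of Eilenberg and Mac Lane \cite{EM}, $\lambda$ is the cross effect of $H$, with its first variable restricted to $X$.

\begin{defn}\label{d:stages}
Set $B_1=J$ and $B_2=\fib(H)$. Let $q_1:X\to B_1$ be the inclusion, and let $q_2:X\to B_2$ be its lift by constant paths. For $k=1,2$, let $F_k$ be the fiber of $q_k$ and let $T_k=X\times_{B_k}X$. We have a fiber sequence
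\[
F_k\xrightarrow{\ i\ }T_k\xrightarrow{\ \pr_2\ }X,
\]
and the diagonal $\Delta:X\to T_k$ is a section of it.
\end{defn}

Since $J$ is a loop space, $\cocat (B_k)_R\leq k$ for every $R$. The spaces $F_1$ and $\Omega Z$ are $(2d-2)$-connected, and applying $H$ to paths gives a fiber sequence
\begin{equation}\label{e:fibers}
F_2\longrightarrow F_1\longrightarrow\Omega Z.
\end{equation}
Hence both $F_1$ and $F_2$ are $d$-connected. In particular, $q_1$, $q_2$ and $B_2\to B_1$ are isomorphisms on $\pi_d$.

\section{A principal fibration from a translation}

In this section we give a general method for bounding the cocategory of a space $Y$ in terms of the target of a map $q:Y\to B$. The method applies when the points of $Y$ can be used to move $B$, in the following weak sense.

\begin{defn}\label{d:translation}
Let $q:Y\to B$ be a based map of simply connected spaces. A \emph{translation} of $q$ is a connected space $E$ together with maps $p,\beta:E\to B$, $\sigma:B\to E$ and $j:Y\to E$ such that
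\[
p\sigma\simeq\beta\sigma\simeq\id_B,\qquad pj\simeq *,\qquad \beta j\simeq q.
\]
Let $N=Y\times_BE$ be the pullback of $p$ along $q$, and let $\beta_N$ be the composite of $N\to E$ with $\beta$. The translation is \emph{liftable} if $\beta_N\simeq q\alpha$ for some map $\alpha:N\to Y$.
\end{defn}

\begin{ex}\label{x:naive}
The map $q_1:X\to J$ has a translation with $E=X\times J$, $p(x,w)=w$ and $\beta(x,w)=xw$. Here $N=X\times X$. A lift would make $X$ an $H$-space, so this translation is not liftable.
\end{ex}

\begin{thm}\label{t:criterion}
Let $q:Y\to B$ be a based map of simply connected spaces such that every $g:Y\to Y$ with $qg\simeq q$ is an equivalence. If $q$ has a liftable translation, then $\cocat Y\leq\cocat B+1$.
\end{thm}

Let $\cF$ be the family of fibers of $q$, and let $F$ be its fiber over the base point. The translation enters the proof only through the next lemma.

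\begin{lem}\label{l:constant}
Under the hypotheses of Theorem \ref{t:criterion}, the family $q^*\cF$ is equivalent to the constant family with fiber $F$.
\end{lem}

\begin{proof}
The total space of $p^*\cF$ is $N$. A lift $\alpha$ and a homotopy $q\alpha\simeq\beta_N$ therefore define a map
\[
\psi:p^*\cF\longrightarrow\beta^*\cF
\]
of families over $E$. The homotopies $p\sigma\simeq\id\simeq\beta\sigma$ identify $\sigma^*\psi$ with a self-map of $\cF$. On total spaces this is a map $g:Y\to Y$ over $B$, so it is an equivalence by hypothesis. Thus $\psi$ is an equivalence on the fibers over $\sigma(B)$. As $E$ is connected, $\psi$ is an equivalence on every fiber. Pulling back along $j$ gives
\[
(pj)^*\cF\simeq(\beta j)^*\cF\simeq q^*\cF,
\]
and the first of these families is constant because $pj$ is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:criterion}]
Let $P$ be the fiber of the map $B\to B\!\Aut(F)$ that classifies $\cF$. A point of $P$ is a point $b\in B$ with an equivalence $\varphi:F\to\cF_b$. Sending it to the image of $\varphi(*)$ in $Y$ defines a based map $r:P\to Y$ over $B$.

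By Lemma \ref{l:constant}, $q^*\cF$ has a trivialization. After composing with a self-equivalence of $F$, we may assume that it is the identity over the base point. It then defines a based map $s:Y\to P$ over $B$. We have $qrs\simeq q$, so $rs$ is an equivalence. Hence $Y$ is a homotopy retract of $P$.
\end{proof}

\section{Translations for even spheres}

We now improve Example \ref{x:naive}. In that example $N$ is obtained from $X\vee X$ by attaching a cell of dimension $2d$. Our aim is to replace this cell with one of dimension $3d-1$ for $q_1$, and with one of dimension $4d-2$ for $q_2$. Put
\[
A_1=S^{2d-1},\qquad A_2=S^{3d-2}.
\]

\begin{thm}\label{t:translations}
For $k=1,2$, the map $q_k$ has a translation $E_k$ such that $p$ has simply connected fibers and $N_k=X\times_{B_k}E_k$ is a pushout
\[
\xymatrix{A_k\vee X\ar[r]\ar[d]&A_k\times X\ar[d]^{\kappa}\\ X\vee X\ar[r]&N_k.}
\]
The restriction of $\beta_N$ to $X\vee X$ lifts through $q_k$, and $\beta_N\kappa\simeq q_k\pr_2$.
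\end{thm}

The space $E_k$ will be the total space of a based family $\cN_k$. We construct the families first, then the maps $\beta$, and then the pushout.

\subsection{The families $\cN_1$ and $\cN_2$}
Since $d-2\geq2$, we have maps of constant based families over $J$,
\[
\ul{S^{d-2}}\xrightarrow{\ e\ }\ul{S^{d-2}\wedge X}\xrightarrow{\ e'\ }\ul{S^{d-2}\wedge X\wedge X},
\]
where $e$ is given by $\ev_1$ and $e'$ by $\ev_2$. In each case the new factor $X$ is placed last. The following lemma contains special cases of the product formulas for Hopf invariants due to Boardman and Steer \cite{BS}. We include the short proof.

\begin{lem}\label{l:formulas}
\begin{enumerate}
\item The map $\lambda:X\wedge J\to Z$ is homotopic to the composite of $\Sigma^2e:X\wedge J\to X\wedge X$ with the inclusion of $X\wedge X$ in $Z$.
\item The pullback of $e'e$ to $B_2$ is null.
\end{enumerate}
\end{lem}

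\begin{proof}
By Lemma \ref{l:detect}, we may compare maps after restriction along $X^r\to J$. All sums below are taken in abelian groups of homotopy classes.

For (1), both maps restrict to the sum of the $r$ maps
\[
X\wedge X^r\xrightarrow{\ 1\wedge\pr_i\ }X\wedge X\subset Z.
\]
One sum is formed with the multiplication of $Z$, and the other with a suspension coordinate of the source. These two operations agree.

For (2), view $e'e$ as a map $S^{d-2}\wedge J\to S^{d-2}\wedge X\wedge X$. Let $u_{ij}$ be the $(d-2)$-fold suspension of the map $X^r\to X\wedge X$ with value $x_i\wedge x_j$. Because $e$ and $e'$ use different suspension coordinates, $e'e$ restricts to $\sum_{i,j}u_{ij}$. The reduced diagonal of $X$ is null, so $u_{ii}=0$. The interchange of the factors of $X\wedge X$ has degree one, since $d$ is even, so $u_{ij}=u_{ji}$. Thus $e'e$ restricts to $2\sum_{i<j}u_{ij}$. The composite
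\[
h:S^{d-2}\wedge J\xrightarrow{\ 1\wedge H\ }S^{d-2}\wedge Z\xrightarrow{\ \ev_1\ }S^{d-2}\wedge X\wedge X
\]
restricts to $\sum_{i<j}u_{ij}$. Hence $e'e\simeq2h$, and the claim follows because $H$ is null on $B_2$.
\end{proof}

Part (2) is the vanishing of a cup square. We use it to add a cell, much as the vanishing of a cup product in group cohomology produces a representation by unipotent $3\times3$ matrices \cite{Dw}.

\begin{defn}
Let $\cL$ be the cofiber of $e$, and let $\cN_1=\Sigma\cL$. These are based families over $J$, and there is a cofiber sequence
\begin{equation}\label{e:N1}
\ul{A_1}\longrightarrow\cN_1\xrightarrow{\ \pi\ }\ul X.
\end{equation}
Write $\cL'$ and $\cN_1'$ for their pullbacks to $B_2$. By Lemma \ref{l:formulas}(2), the pullback of $e'$ extends to a map $\theta:\cL'\to\ul{A_2}$. We choose one such extension and let $\cN_2$ be its cofiber. This gives a cofiber sequence over $B_2$,
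\begin{equation}\label{e:N2}
\ul{A_2}\longrightarrow\cN_2\longrightarrow\cN_1'.
\end{equation}
Let $E_k=|\cN_k|$, with projection $p:E_k\to B_k$ and section $\sigma$.
\end{defn}

The fibers of $\cN_1$ have cells of dimensions $d$ and $2d-1$, and those of $\cN_2$ have a further cell of dimension $3d-2$. In both cases the fiber is $(d-1)$-connected and its projection to $X$ is an isomorphism on $H_d$. By the Hurewicz theorem, we can choose a based map $j$ from $X$ to the fiber over the base point whose projection to $X$ has degree one.

\subsection{$E_k$ is a translation}

\begin{lem}\label{l:beta}
There are maps $\beta_k:E_k\to B_k$ with $\beta_k\sigma\simeq\id$ and $\beta_kj\simeq q_k$. The composite
\[
A_k\times B_k\longrightarrow E_k\xrightarrow{\ \beta_k\ }B_k
\]
given by \eqref{e:N1} or \eqref{e:N2} is homotopic to the projection.
\end{lem}

\begin{proof}
The map $\pi$ induces $|\pi|:E_1\to X\times J$. Let $\beta_1$ be its composite with the multiplication $(x,w)\mapsto xw$. Then $\beta_1\sigma=\id$ and $\beta_1j\simeq q_1$. The last assertion holds for $k=1$ because the composite in \eqref{e:N1} is null.

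By \eqref{e:cross},
\[
H\beta_1=(\lambda\circ|\pi|)\cdot(Hp).
\]
The maps $\pi$ and $\Sigma^2e$ are, up to sign, consecutive in the Puppe sequence of $e$. Lemma \ref{l:formulas}(1) therefore shows that $\lambda\pi:\cN_1\to\ul Z$ is null as a map of based families. We obtain a homotopy $H\beta_1\simeq Hp$ that is stationary on the section. It defines a map
\[
\beta':|\cN_1'|=\fib(Hp)\simeq\fib(H\beta_1)\longrightarrow\fib(H)=B_2.
\]
This map covers $\beta_1$, and its restriction to the section is homotopic to the identity.

Let $\beta_2$ be the composite of $E_2\to|\cN_1'|$ with $\beta'$. Then $\beta_2\sigma\simeq\id$. The classes of $\beta_2j$ and $q_2$ have the same image in $\pi_d(J)$, so they are equal. The last assertion holds for $k=2$ because the composite in \eqref{e:N2} is null.
\end{proof}

\subsection{The pullback to the sphere}
The space $N_k$ is the total space of $q_k^*\cN_k$, and we regard $X$ as a subspace by means of the section. Let $\kappa:A_k\times X\to N_k$ be induced by the first map of \eqref{e:N1} or \eqref{e:N2}. Write $a_k$ for the dimension of $A_k$.

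\begin{lem}\label{l:cells}
The group $H_n(N_k,X)$ is infinite cyclic for $n=d$ and $n=a_k+d$, and is zero otherwise. It is generated by the class of $j$ in the first case, and by the image under $\kappa$ of the fundamental class in the second.
\end{lem}

\begin{proof}
We pull all families back to $X$ and apply $\Th$. The space $\Th(\ul{S^n})=S^n\wedge X_+$ has reduced homology $\ZZ$ in degrees $n$ and $n+d$. Over $y\in X$, each of $e$ and $e'$ is given by $u\mapsto u\wedge y$, up to a homotopy of maps of families. Hence each induces an isomorphism from the upper homology group of its source to the lower homology group of its target.

Applied to $e$, this shows that $\Th(q_1^*\cL)$ has reduced homology $\ZZ$ in degrees $d-1$ and $3d-2$ only. The upper class comes from the target of $e$. Suspending gives the groups and the upper generator for $k=1$.

Since $\theta$ extends $e'$, it induces an isomorphism on $H_{3d-2}$. Its cofiber therefore has reduced homology $\ZZ$ in degrees $d$ and $4d-2$ only, and the upper class comes from $\ul{A_2}$.

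In both cases the map $\Th(q_k^*\cN_k)\to\Th(\ul X)\to X$ sends the class of $j$ to a generator of $H_d(X)$. So that class is itself a generator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:translations}]
By Lemma \ref{l:beta}, $E_k$ is a translation of $q_k$ and $\beta_N\kappa\simeq q_k\pr_2$. The section and $j$ define a map $W=X\vee X\to N_k$, which we treat as an inclusion. The restriction of $\beta_N$ to each summand is homotopic to $q_k$, so the fold map lifts $\beta_N|_W$.

By Lemma \ref{l:cells}, $H_*(N_k,W)$ is a single copy of $\ZZ$ in degree $a_k+d$. Both spaces are simply connected, so the pair is $(a_k+d-1)$-connected. We may therefore deform $\kappa$, keeping it fixed on $X$, until it carries $A_k$ into $W$. By Lemma \ref{l:cells} again, the resulting map of pairs
\[
(A_k\times X,A_k\vee X)\longrightarrow(N_k,W)
\]
is a homology isomorphism. The map from the pushout to $N_k$ is then a homology isomorphism between simply connected spaces, and so is an equivalence.
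\end{proof}

\section{Whitehead products with the diagonal}

Theorem \ref{t:translations} leaves one cell over which a lift must be found, namely the top cell of $A_k\times X$. The obstruction will turn out to be a Whitehead product in the space $T_k$ of Definition \ref{d:stages}. In this section we compute these products.

\begin{prop}\label{p:vanish}
Regard $\Delta$ as an element of $\pi_d(T_k)$.
\begin{enumerate}
\item For every $b\in\pi_{2d-1}(F_1)$, we have $3[\Delta,i_*b]=0$ in $\pi_{3d-2}(T_1)$.
\item For every $b\in\pi_{3d-2}(F_2)$, we have $[\Delta,i_*b]=0$ in $\pi_{4d-3}(T_2)$.
\end{enumerate}
\end{prop}

Let $\rho$ be a reflection of $X$ that fixes the base point. The map $H$ intertwines $J(\rho)$ and $J(\rho\wedge\rho)$. Hence $\rho$ induces compatible based involutions of $B_2$, $F_2$ and $T_2$, all of which we denote by $\rho$. We need two lemmas about its action on $F_2$.

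\begin{lem}\label{l:homology}
The only nonzero reduced integral homology group of $F_2$ in degrees at most $4d-2$ is $H_{3d-2}(F_2)\cong\ZZ/3$. The involution $\rho$ acts on it by $-1$.
\end{lem}

\begin{proof}
All spaces in this proof are simply connected and of finite type. The rings $H^*(J)$ and $H^*(Z)$ are divided power algebras, with bases $x_n$ of degree $nd$ and $y_n$ of degree $2nd$. We may take $H^*(y_1)=x_2$.

We begin with James's argument at the prime $2$ \cite{J2}. The class $H^*(y_n)=x_2^n/n!$ is an odd multiple of $x_{2n}$, and $x_1x_{2n}=(2n+1)x_{2n+1}$. So $H^*(J;\FF_2)$ is free over $H^*(Z;\FF_2)$ on $1$ and $x_1$. By the Eilenberg--Moore spectral sequence, $q_2$ is an isomorphism on mod $2$ cohomology. The reduced homology groups of $F_2$ are therefore finite of odd order.

For the rest of the proof we use coefficients in $\ZZ[1/2]$. The ring $H^*(Z)$ is then polynomial on $y_1$ in degrees less than $6d$. So $\Omega Z$ has the cohomology of $S^{2d-1}$ through degree $4d+1$, with a generator that transgresses to $y_1$. In this range the fibration $\Omega Z\to B_2\to J$ has a Gysin sequence with Euler class $x_2$. Since
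\[
x_2x_1=3x_3,\qquad x_2x_2=6x_4,
\]
the nonzero groups $H^n(B_2,X)$ with $n\leq4d$ are
\[
H^{3d}(B_2,X)\cong\ZZ/3,\qquad H^{4d}(B_2,X)\cong\ZZ/3.
\]
They are generated by the images of $x_3$ and $x_4$. Multiplication by $x_1$ is an isomorphism from the first to the second, because $x_1x_3=4x_4$.

Put $G^t=\widetilde H^{t-1}(F_2)$. The fibrewise cone on $q_2$ has a relative Serre spectral sequence of $H^*(B_2)$-modules
\[
H^s(B_2;G^t)\Longrightarrow H^{s+t}(B_2,X).
\]
The first nonzero $G^t$ survives, so $G^t=0$ for $t<3d$. For $s<3d-1$, only the columns $s=0$ and $s=d$ are nonzero. Thus for $n\leq4d$ we have an exact sequence
\[
G^{n-d}\xrightarrow{\ \mu\ }H^n(B_2,X)\longrightarrow G^n\longrightarrow G^{n-d+1}\xrightarrow{\ \mu\ }H^{n+1}(B_2,X).
\]
Here $\mu$ sends the image of a class $c\in H^*(B_2,X)$ to $\pm x_1c$.

For $n\leq4d-2$ this sequence gives $G^n\cong H^n(B_2,X)$. In particular $G^{3d}\cong\ZZ/3$, and $G^{3d+1}=0$ since $d\geq4$. It follows that $\mu:G^{3d}\to H^{4d}(B_2,X)$ is an isomorphism. The cases $n=4d-1$ and $n=4d$ now give $G^{4d-1}=G^{4d}=0$.

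So the only nonzero reduced cohomology group of $F_2$ through degree $4d-1$ is $\ZZ/3$ in degree $3d-1$. The involution acts on it by $-1$, since $\rho^*x_3=-x_3$. The universal coefficient theorem completes the proof.
\end{proof}

\begin{lem}\label{l:homotopy}
For $n\leq4d-3$, the group $\pi_n(F_2)$ is a finite $3$-group on which $\rho$ acts by $-1$. Moreover, $\pi_{3d-2}(F_2)\cong\ZZ/3$.
\end{lem}

\begin{proof}
The last statement follows from Lemma \ref{l:homology} and the Hurewicz theorem. Let $M=S^{3d-2}\cup_3e^{3d-1}$, and extend a generator of $\pi_{3d-2}(F_2)$ to a map $f:M\to F_2$. By Lemma \ref{l:homology}, $f$ is an isomorphism on $\pi_n$ for $n\leq4d-3$. The homotopy groups of $M$ are finite $3$-groups.

Since $\pi_{3d-1}(F_2)\cong\pi_{3d-1}(M)=0$, a map $M\to F_2$ is determined up to homotopy by its restriction to the bottom cell. Thus $\rho f\simeq f\circ(-1)$, where $-1$ reverses the suspension coordinate of $M$. By the Freudenthal theorem, every element of $\pi_n(M)$ with $n\leq 4d-3$ is a suspension. The map $-1$ therefore acts on these groups by negation.
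\end{proof}

\begin{proof}[Proof of Proposition \ref{p:vanish}]
In both cases $[\Delta,i_*b]$ projects to zero in $\pi_*(X)$, so it equals $i_*o$ for some $o\in\pi_*(F_k)$.

For (1), a point of $T_1$ is a path in $J$ with both ends in $X$. Applying $H$ to it gives a map $T_1\to\Omega Z$. This map is constant on $\Delta(X)$, so it kills $[\Delta,i_*b]$. Its restriction to $F_1$ is the map in \eqref{e:fibers}. Hence $o$ comes from $\pi_{3d-2}(F_2)\cong\ZZ/3$, and $3o=0$.

For (2), we have $\rho_*\Delta=-\Delta$, and Lemma \ref{l:homotopy} gives $\rho_*b=-b$ and $\rho_*o=-o$. Therefore
\[
-i_*o=\rho_*[\Delta,i_*b]=[-\Delta,-i_*b]=i_*o.
\]
Since $o$ has odd order, $i_*o=0$.
\end{proof}

\section{The cocategory of spheres and finite suspensions}

We now combine the preceding three sections. We treat the even spheres first, and then add the classical cases.

\subsection{Even spheres}

\begin{thm}\label{t:even}
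Let $d\geq4$ be even and let $R$ be a subring of $\QQ$. The localized sphere $S^d_R$ has cocategory $2$ if $1/3\in R$, and cocategory $3$ otherwise.
\end{thm}

The remaining step is to lift the translations of Section 4.

\begin{lem}\label{l:lift}
Suppose that $k=2$, or that $k=1$ and $1/3\in R$. Then the composite of $\beta_N:N_k\to B_k$ with localization lifts through $(q_k)_R:X_R\to(B_k)_R$.
\end{lem}

\begin{proof}
Let $\cG$ be the pullback to $N_k$, along this composite, of the family of fibers of $(q_k)_R$. We must find a section of $\cG$. By Theorem \ref{t:translations}, there is a section over $X\vee X$, and it suffices to extend the induced section over $A_k\vee X$ to $A_k\times X$.

Since $\beta_N\kappa\simeq q_k\pr_2$, the family $\kappa^*\cG$ is the pullback of $(T_k)_R\to X_R$ along
\[
A_k\times X\xrightarrow{\ \pr_2\ }X\longrightarrow X_R.
\]
Our partial section is thus a map $A_k\vee X\to(T_k)_R$ over $X_R$. The fiber $(F_k)_R$ is $d$-connected, so after a vertical homotopy this map agrees with $\Delta$ on $X$. Its restriction to $A_k$ then represents $i_*b$ for some $b\in\pi_{a_k}(F_k)\otimes R$.

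The obstruction to extending the section over the top cell of $A_k\times X$ is an element $o\in\pi_{a_k+d-1}(F_k)\otimes R$. Its image $i_*o$ is the composite of the attaching map of that cell with the partial section. So $i_*o=\pm[\Delta,i_*b]$, which is zero by Proposition \ref{p:vanish} and bilinearity. The homomorphism $i_*$ is injective, because $T_k\to X$ has a section. Hence $o=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:even}]
Let $k=1$ if $1/3\in R$, and let $k=2$ otherwise. Localizing the translation $E_k$ gives a translation of $(q_k)_R$. The fibers of $p$ are simply connected, so the pullback of $(E_k)_R$ to $X_R$ is $(N_k)_R$. By Lemma \ref{l:lift} and the universal property of localization, this translation is liftable.

The map $(q_k)_R$ is an isomorphism on $\pi_d$. Any self-map $g$ of $X_R$ with $(q_k)_Rg\simeq(q_k)_R$ is therefore the identity on $H_d$, and so is an equivalence. Theorem \ref{t:criterion} gives
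\[
\cocat X_R\leq\cocat(B_k)_R+1\leq k+1.
\]

For the lower bounds we use Lemma \ref{l:lower}. The product $[\iota,\iota]$ is nonzero in $X_R$ for every $R$, and $[\iota,[\iota,\iota]]$ is nonzero in $X_R$ when $1/3\notin R$.
\end{proof}

\subsection{All spheres and finite suspensions}

\begin{thm}\label{t:all}
For $m\geq1$,
\[
\cocat S^m=\begin{cases}1&\text{if $m=1,3,7$,}\\ 2&\text{if $m=2$, or if $m$ is odd and $m\neq1,3,7$,}\\ 3&\text{if $m$ is even and $m\geq4$.}\end{cases}
\]
\end{thm}

\begin{proof}
The third case is Theorem \ref{t:even} with $R=\ZZ$. The other cases are classical. A connected space has cocategory at most one exactly when it is a retract of a loop space, and by James \cite{J1} this holds exactly when it is an $H$-space. By Adams \cite{Ad}, $S^m$ is an $H$-space if and only if $m=1,3,7$. For odd $m\geq 3$, the sphere $S^m$ is the fiber of a map $\Omega S^{m+1}\to\Omega S^{2m+1}$ \cite{J2}. Finally, $S^2$ is the fiber of $\mathbb{CP}^\infty\to\mathbb{HP}^\infty$. In both cases the source is a loop space, so the cocategory is at most two.
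\end{proof}

A standard calculation in loop space homology extends this to the suspensions of all finite connected complexes.

\begin{cor}
Let $K$ be a finite connected complex. If $\Sigma K$ is contractible or homotopy equivalent to a sphere, then $\cocat\Sigma K\leq3$. Otherwise $\cocat\Sigma K$ is infinite.
\end{cor}

\begin{proof}
The first statement follows from Theorem \ref{t:all}. In the remaining case there is a prime $\ell$ for which $V=\widetilde H_*(K;\FF_\ell)$ contains linearly independent homogeneous elements $u$ and $v$. By the Bott--Samelson theorem \cite{BoS}, $H_*(\Omega\Sigma K;\FF_\ell)$ is the tensor algebra on $V$.

Filter this Hopf algebra by the powers of its augmentation ideal. The associated graded Hopf algebra is the tensor algebra on $V$ with $V$ primitive. On it, the iterated commutator map with $n+1$ entries sends $v\otimes u\otimes\dots\otimes u$ to $[\dots[[v,u],u],\dots,u]$. This element is nonzero, since the monomial $vu^n$ occurs in it with coefficient one. No iterated commutator map is null, so the cocategory is infinite by Lemma \ref{l:lower}(1).
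\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad} J. F. Adams, \emph{On the non-existence of elements of Hopf invariant one}, Ann. of Math. (2) 72 (1960), 20--104.

\bibitem{BG} I. Berstein and T. Ganea, \emph{Homotopical nilpotency}, Illinois J. Math. 5 (1961), 99--130.

\bibitem{BS} J. M. Boardman and B. Steer, \emph{On Hopf invariants}, Comment. Math. Helv. 42 (1967), 180--221.

\bibitem{BoS} R. Bott and H. Samelson, \emph{On the Pontryagin product in spaces of paths}, Comment. Math. Helv. 27 (1953), 320--337.

\bibitem{BK} A. K. Bousfield and D. M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{CSV} C. Costoya, J. Scherer and A. Viruel, \emph{A torus theorem for homotopy nilpotent loop spaces}, Ark. Mat. 56 (2018), 53--71; arXiv:1504.06100.

\bibitem{Dw} W. G. Dwyer, \emph{Homology, Massey products and maps between groups}, J. Pure Appl. Algebra 6 (1975), 177--190.

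\bibitem{EM} S. Eilenberg and S. Mac Lane, \emph{On the groups $H(\Pi,n)$, II}, Ann. of Math. (2) 60 (1954), 49--139.

\bibitem{G1} T. Ganea, \emph{Lusternik--Schnirelmann category and cocategory}, Proc. London Math. Soc. (3) 10 (1960), 623--639.

\bibitem{G2} T. Ganea, \emph{Fibrations and cocategory}, Comment. Math. Helv. 35 (1961), 15--24.

\bibitem{Hop} M. J. Hopkins, \emph{Formulations of cocategory and the iterated suspension}, Ast\'erisque 113--114 (1984), 212--226.

\bibitem{Hov} M. Hovey, \emph{Lusternik--Schnirelmann cocategory}, Illinois J. Math. 37 (1993), 224--239.

\bibitem{J1} I. M. James, \emph{Reduced product spaces}, Ann. of Math. (2) 62 (1955), 170--197.

\bibitem{J2} I. M. James, \emph{The suspension triad of a sphere}, Ann. of Math. (2) 63 (1956), 407--429.

\bibitem{Liu} A. Liulevicius, \emph{The factorization of cyclic reduced powers by secondary cohomology operations}, Mem. Amer. Math. Soc. 42 (1962).

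\bibitem{May} J. P. May, \emph{Classifying spaces and fibrations}, Mem. Amer. Math. Soc. 155 (1975).

\bibitem{MS} J. P. May and J. Sigurdsson, \emph{Parametrized homotopy theory}, Math. Surveys Monogr. 132, Amer. Math. Soc., 2006.

\bibitem{Mi} H. Miller, \emph{The Sullivan conjecture on maps from classifying spaces}, Ann. of Math. (2) 120 (1984), 39--87.

\bibitem{NT} M. Nakaoka and H. Toda, \emph{On Jacobi identity for Whitehead products}, J. Inst. Polytech. Osaka City Univ. Ser. A 5 (1954), 1--13.

\bibitem{Sn} V. P. Snaith, \emph{Some nilpotent $H$-spaces}, Osaka J. Math. 13 (1976), 145--156.

\bibitem{Th} S. Theriault, \emph{The dual polyhedral product, cocategory and nilpotence}, Adv. Math. 340 (2018), 138--192; arXiv:1506.05998.

\end{thebibliography}

\end{document}
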